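\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\eps}{\mathrel{\varepsilon}}

\begin{document}
\title[Where Internal Categoricity Ends]{Where Internal Categoricity Ends:\\ Kelley--Morse Set Theory is not Tight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
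Kelley--Morse set theory, $KM$, is second order $ZFC$ treated as a first order theory. We show that if it is consistent, then it is not tight, and so not solid. More exactly, two countable models of $KM$ can be made bi-interpretable by adding classes if and only if they have the same $V_{\omega+n}$ for every standard $n$. The same boundary governs internal categoricity once we stop assuming a common domain. However $ZFC$ is axiomatized, two of its users can only be compelled to agree about finite order arithmetic.
\end{abstract}

\maketitle

Logicians now have several first order substitutes for categoricity, among them internal categoricity, solidity and tightness. Each offers some sense in which a theory fixes its own subject matter. \citet{Meadows} has shown that Steel's theory of the generic multiverse, $MV$, passes these tests: it is solid and tight, and one of its axiomatizations is internally categorical. Since $MV$ was designed to leave the continuum hypothesis unsettled \citep{Steel}, this leaves us wondering what the tests measure. Which statements do they settle, and how much depends on the choice of axioms?

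This paper approaches these questions from the opposite end. If any theory ought to pass, it is the one for which \citet{Zermelo} proved his categoricity theorem. Its first order incarnation is Kelley--Morse set theory, and $KM$ was on the original list of solid theories \citep[Theorem 2.7]{Enayat16}. Recently, however, \citet{Enayat26} reported a gap in the proof and closed it by adding a class choice schema. As far as I know, the status of $KM$ itself has been open since then. We are going to see that \emph{$KM$ is not even tight}.

We can also say exactly how large the failure is. Bi-interpretable models of $KM$ must share $V_{\omega}$, $V_{\omega+1}$, $V_{\omega+2}$ and so on through the standard finite levels. Our main theorem says that this is the \emph{only} constraint on their sets. Given two countable models that agree this far, we can add classes to each, without adding any sets, until they are bi-interpretable. So bi-interpretable models of $KM$ always agree about $CH$. But they can disagree about $GCH$, and one can be full of large cardinals while the other has no inaccessible.

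Here is the plan. Section \ref{sec:tests} reviews the tests and what is known about them. Section \ref{sec:messages} measures how much information can pass between two separate universes. This already determines the reach of internal categoricity for every axiomatization of $ZFC$ when no common domain is assumed. Section \ref{sec:marking} develops a way of marking classes by forcing, and Section \ref{sec:main} combines these ideas to prove the main theorem. Section \ref{sec:discussion} considers what to make of it.

\section{What are the tests?}\label{sec:tests}

\subsection{Notation}

Except in Proposition \ref{prop:same}, we treat $KM$ as a theory with two sorts, sets and classes. It has the $ZFC$ axioms for sets, with Separation and Replacement stated for all classes; Extensionality for classes; a class well-ordering of $V$; and Comprehension for all formulae, including those with class quantifiers.\footnote{The one-sorted and two-sorted versions are bi-interpretable, so the choice makes no difference to tightness. Our counterexamples also apply to the weaker version of $KM$ without global choice.} A model $\M$ is an \emph{expansion} of a model $\A$ if it has the same sets and at least the same classes.

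Models need not be well-founded or $\omega$-standard. When we work inside a model, ``finite'' means finite in the sense of that model. Formulae are always standard, and ``definable'' allows parameters unless we say otherwise. Recall that $KM$ codes a finite sequence of classes by the slices of a single class.

An \emph{interpretation} of $\N$ in $\M$ is a surjection $v$ from a definable set of tuples of $\M$ onto $\N$, under which the preimages of the sorts, of equality and of membership are definable. Note that $v$ need not be injective. Interpretations $v$ of $\N$ in $\M$ and $v'$ of $\M$ in $\N$ form a \emph{bi-interpretation} if the composite $v'\circ v$ is definable in $\M$ and $v\circ v'$ is definable in $\N$. In that case, any relation on $\N$ whose preimage is definable in $\M$ is definable in $\N$. If no parameters are used, then the complete theories of $\M$ and $\N$ are bi-interpretable.

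\begin{defn}\citep{Enayat16}
A theory $T$ is \emph{tight} if any two bi-interpretable extensions of $T$, in its own language, have the same theorems. It is \emph{solid} if whenever $\M$ and $\N$ are models of $T$ with interpretations $v$ and $v'$ as above such that $v'\circ v$ is definable in $\M$, there is an isomorphism between $\M$ and $\N$ that is definable in $\M$.
\end{defn}

Solid theories are tight. Internal categoricity is a property of axiomatizations rather than of theories. We put two copies of the axioms on one domain, let each schema use the vocabulary of both copies, and ask for a definable isomorphism between them.

\subsection{What is known?}

$PA$ is tight \citep{Visser}; $ZF$ and second order arithmetic are solid \citep{Enayat16}; and the usual axioms for $ZFC$ are internally categorical \citep{Vaananen}. The known failures concern weakenings of the canonical theories. They include Zermelo set theory and $ZFC$ without Powerset \citep{FreireHamkins}, fragments of $KM$ with restricted Comprehension \citep{FreireWilliams}, and many quantifier bounded set theories \citep{EL24,GlazerMeadows}. Some weakenings do remain solid: see \citep{GKL} and the result of Glazer on Zermelo set theory with Choice and ranks that is reported in \citep{EL26}.

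The usual method for refuting tightness exploits a bound on the schemata. One defines a generic, or a truth predicate, by a formula too complex for them to notice. No such method is available for $KM$, where every formula defines a class. Indeed, $KM$ passes the test of internal categoricity. The argument is essentially V\"a\"an\"anen's, and I include it because it shows where the common domain is used.

\begin{prop}\label{prop:same}
Let $\in_0$ and $\in_1$ be relations on the same domain, each satisfying one-sorted $KM$ with Comprehension for formulae that use both. Then there is a definable isomorphism between them.
\end{prop}

\begin{proof}
Every object is an $\in_0$-class. So any definable function $f$ on an $\in_0$-set is coded by one object, the $\in_0$-class $\{\langle a,y\rangle \mid y\in_0 f(a)\}$. We may therefore quantify over the definable isomorphisms from some $V_\alpha$ of $\in_0$ onto some $V_\beta$ of $\in_1$. By $\in$-induction they cohere. Their union is a definable isomorphism $f:X_0\to X_1$, where $X_i$ is either a level of the $\in_i$-hierarchy or the whole of it. If both were levels, Comprehension would extend $f$ by one more level, which is impossible.

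Suppose then that $X_0$ contains every $\in_0$-set; the other case is symmetric. By Comprehension, $f$ induces a bijection between the whole domain and the $\in_1$-subclasses of $X_1$. If $X_1$ were a level $V_\beta$, then $V_{\beta+1}$ would map definably onto its own powerset, contradicting Cantor's theorem. So $X_1$ contains every $\in_1$-set and the induced bijection is an isomorphism.
\end{proof}

Now suppose that the objects of one model are only given as equivalence classes of classes of the other. To code $f$ we would need to choose a representative for each $f(a)$, and $KM$ does not prove that this can be done \citep{GHJ}. The question is whether some other argument avoids making these choices.

\section{What can two universes tell each other?}\label{sec:messages}

Let us say that a sentence has \emph{finite order} if it is the relativization of a sentence to $V_{\omega+n}$ for some standard $n$. These are, in effect, the sentences of higher order arithmetic. $CH$ is an example.

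\begin{defn}
Two models $\A_0$ and $\A_1$ of $ZFC$ or $KM$ \emph{agree at finite orders} if there is an isomorphism $e:V_\omega^{\A_0}\to V_\omega^{\A_1}$ that extends, for every standard $n$, to an isomorphism $V_{\omega+n}^{\A_0}\to V_{\omega+n}^{\A_1}$.
\end{defn}

The extensions are unique by Extensionality, and we write $e$ for all of them.

\subsection{When agreement is unavoidable}

We begin with a familiar positive result, which goes back to Dedekind's argument; compare \citep{Enayat16,GL}. A relation $\varepsilon$ is \emph{adjunctive} if some object has no $\varepsilon$-members and, for all $x$ and $y$, some object has exactly $y$ and the $\varepsilon$-members of $x$ as its $\varepsilon$-members. This is enough to code pairs and to build finite relations one pair at a time.

\begin{lem}\label{lem:agree}
Suppose that $\mathcal H$ is a structure with a definable adjunctive relation, and that it interprets models $\A_0$ and $\A_1$ of $ZFC$ or $KM$. Suppose that every $\mathcal H$-definable subset of a set of $\A_i$ is a set of $\A_i$. Then $\A_0$ and $\A_1$ agree at finite orders. In particular, bi-interpretable models of $KM$ agree at finite orders.
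\end{lem}

\begin{proof}
Both copies of $\omega$ satisfy induction for all $\mathcal H$-definable properties. Relate $m\in\omega^{\A_0}$ to $m'\in\omega^{\A_1}$ if some $\varepsilon$-set of pairs represents an order isomorphism between $[0,m]$ and $[0,m']$. Induction on each side shows that this is a bijection preserving zero, successor, addition and multiplication. By Ackermann's coding, it gives a definable isomorphism between the two copies of $V_\omega$. Given a definable isomorphism at $V_{\omega+n}$, the image and the preimage of any subset are definable, and hence are sets. This gives a definable isomorphism at $V_{\omega+n+1}$.

For the last claim, let $\mathcal H$ be one of the two models. Its coding of finite sequences supplies $\varepsilon$. The remaining hypothesis follows from bi-interpretability, Comprehension and Separation.
\end{proof}

\subsection{Why it goes no further}

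The formula defining the isomorphism in that proof gets longer with every level. The next lemma explains why. Suppose that $\A_0$ and $\A_1$ agree at finite orders via $e$. Let $\J$ be the structure consisting of disjoint copies of $\A_0$ and $\A_1$, together with $e\restriction V_\omega$ and no other connection between them. We show that, as far as any one formula is concerned, everything one side has to say fits into a message of bounded rank. The proof is a version of the composition method of \citet{FV}.

\begin{lem}\label{lem:message}
Let $\varphi(\bar x;\bar y)$ be a formula of $\J$, where $\bar x$ ranges over $\A_0$ and $\bar y$ over $\A_1$. There are a standard $n$, a function $\tau$ into $V_{\omega+n}$ definable in $\A_1$, and a formula $\psi$ such that for all $\bar a$ and $\bar b$
\[
\J\models\varphi(\bar a;\bar b)\ \Leftrightarrow\ \A_0\models\psi\bigl(\bar a,\ e^{-1}(\tau(\bar b))\bigr).
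\]
The same holds with the sides exchanged. In particular, any relation on $\A_i$ that is definable in $\J$ is definable in $\A_i$.
\end{lem}

\begin{proof}
We use induction on $\varphi$. For an atomic formula of $\A_0$ no message is needed. For an atomic formula of $\A_1$, let $\tau$ give its truth value. For $e(x)=y$, let $\tau(y)=\{y\}\cap V_\omega$ and let $\psi(x,u)$ be $x\in u$. For a conjunction, send the ordered pair of the two messages. Negations and quantifiers over $\A_0$ are applied directly to $\psi$.

Finally, consider $\exists z\,\varphi(\bar x;z,\bar y)$, where $z$ ranges over the sets or the classes of $\A_1$, and let $n$, $\tau$ and $\psi$ work for $\varphi$. Put
\[
\tau'(\bar y)=\{u\in V_{\omega+n}\mid \exists z\ \tau(z,\bar y)=u\}.
\]
This is an element of $V_{\omega+n+1}^{\A_1}$, by Separation and, in the case of $KM$, Comprehension. Since $e$ is an isomorphism at that level, the formula $\exists u\in u'\,\psi(\bar x,u)$ is as required.
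\end{proof}

To apply this, we need a supply of models that agree at finite orders but not everywhere.

\begin{lem}\label{lem:pairs}
Let $T$ extend $ZFC$ or $KM$ in the same language.
\begin{enumerate}
\item If $\varphi$ is not provably equivalent in $T$ to a finite order sentence, then there are countable models of $T+\varphi$ and $T+\neg\varphi$ that agree at finite orders.
\item If $T$ is consistent and computably axiomatized, then there is such a $\varphi$ in the language of sets.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $V_{\omega+m}$ is definable in $V_{\omega+n}$ for $m\leq n$, the finite order sentences are closed under Boolean operations, up to equivalence. So by compactness there are models of $T+\varphi$ and $T+\neg\varphi$ with the same finite order theory. We may assume that the pair formed by these models is countable and recursively saturated \citep{BS}.

Say that tuples $\bar a$ and $\bar b$ from the two copies of some standard level $V_{\omega+m}$ \emph{match} if they satisfy the same formulae in $V_{\omega+n}$ for every standard $n\geq m$. The empty tuples match. Suppose that $\bar a$ and $\bar b$ match and that $c\in V_{\omega+k}$, where $k\geq m$ is standard. The demand that $d\in V_{\omega+k}$ and that $\bar bd$ match $\bar ac$ is a computable type. It is finitely satisfiable, because quantification over $V_{\omega+k}$ is expressible in each later level. So it is realized. A back-and-forth argument now gives an isomorphism between the unions of the standard levels that preserves each level.

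(2) Truth in $V_{\omega+n}$ is definable uniformly in $n$. By diagonalization, let $\varphi$ say: if there is a $T$-proof that $\varphi$ is equivalent to a finite order sentence, then the finite order sentence in the least such proof is false. If there really were such a proof, and $\chi$ were the sentence in the least one, then $T$ would prove both $\varphi\leftrightarrow\chi$ and $\varphi\leftrightarrow\neg\chi$.
\end{proof}

\subsection{Internal categoricity without a common domain}

Here is a first application. Imagine two set theorists who are happy to use each other's vocabulary in their schemata, but who do not assume that they are quantifying over the same objects.

A \emph{schema} is a sentence in $\in$ and a predicate letter $P$; its instances replace $P$ by formulae with parameters. Let $S$ be any set of schemata whose instances in the language of set theory axiomatize a theory $T\supseteq ZFC$. The theory $S^{two}$ has unary predicates $U_0,U_1$ and relations $\in_0,\in_1,\varepsilon$. It says that $\varepsilon$ is adjunctive, and that $\langle U_i,\in_i\rangle$ satisfies each schema in $S$ when $P$ is replaced by any formula of the whole language. Say that $S$ \emph{settles} $\varphi$ if $S^{two}$ proves that $\varphi$ has the same truth value in $\langle U_0,\in_0\rangle$ and $\langle U_1,\in_1\rangle$.\footnote{This is the setting of strong internal categoricity in \citep{EL24}, and of definiteness over adjunctive set theory in \citep{GL}.}

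\begin{thm}\label{thm:two}
If $S$ settles $\varphi$, then $\varphi$ is provably equivalent in $T$ to a finite order sentence. The converse holds whenever $S$ includes the Separation schema.
\end{thm}

\begin{proof}
The converse is immediate from Lemma \ref{lem:agree}. Suppose that $\varphi$ has no finite order equivalent. Use Lemma \ref{lem:pairs} to obtain $\A_0\models T+\varphi$ and $\A_1\models T+\neg\varphi$, and form $\J$. We define a model of $S^{two}$ on $\A_0\times\A_1$. Let $U_0$ consist of the pairs $\langle\{a\},\emptyset\rangle$ and $U_1$ of the pairs $\langle\emptyset,\{b\}\rangle$, with membership copied from $\A_0$ and $\A_1$. Let $\langle a,b\rangle\eps\langle s,t\rangle$ hold if $s$ and $t$ are finite sequences whose lengths correspond under $e$, and $s(k)=a$ and $t(e(k))=b$ for some $k$. This relation is adjunctive.

The whole structure is definable in $\J$. So by Lemma \ref{lem:message}, every definable relation on $U_i$ is already definable in $\A_i$. Hence each new instance of a schema reduces to an old one, and $S^{two}$ holds. But the two sides disagree about $\varphi$.
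\end{proof}

Combining this with Lemma \ref{lem:pairs}(2), we obtain the following.

\begin{cor}\label{cor:two}
If $T\supseteq ZFC$ is consistent and computably axiomatized, then there is a sentence that no axiomatization of $T$ by schemata settles. In particular, there is no axiomatization $S$ of $T$ for which $S^{two}$ provides an isomorphism between the two sides.
\end{cor}

For $ZFC$, the sentence can be $GCH$. Adding $\aleph_{\omega+3}$ Cohen subsets of $\aleph_{\omega+1}$ to a model of $V=L$ destroys $GCH$ and leaves $V_{\omega+\omega}$ unchanged.

The closest earlier result is due to \citet{GL}. They show that resources sufficient for the categoricity of each $n$-th order arithmetic do not yield the categoricity of $ZF$ up to height. Theorem \ref{thm:two} covers every axiomatization and identifies the settled sentences. It also bears on Theorem 77 of \citep{EL24}, which claimed that Replacement becomes strongly internally categorical when we add a schema saying that $P$ is not a satisfaction class. That theorem was withdrawn in \citep{EL26}, where its truth is left open. Corollary \ref{cor:two} refutes this claim, provided $ZFC$ is consistent.

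\section{How do we mark a class?}\label{sec:marking}

In $\J$, neither side can see much of the other. For a bi-interpretation, each side must contain a complete description of the other, and yet we must not open any new channel through which a set could be smuggled. Our plan is to let generic classes on one side stand for the objects on the other. To do this, we need to be able to single out certain tuples of generic classes, definably and without singling out anything else.

We shall mark a tuple by arranging that a guessing sequence misses it on a club. Coding by destroying stationary sets is a standard technique; see, for example, \citep{FHK}. What we need is a version that marks exactly the intended tuples and adds no sets.

\subsection{Diamonds}

A \emph{diamond} is a class sequence $\langle D_\delta\mid\delta\in Ord\rangle$ with $D_\delta\subseteq V_\delta$ such that, for every class $K$ and every club class $C$, some $\delta\in C$ of cofinality $\omega$ has $K\cap V_\delta=D_\delta$. In $L$, \emph{Jensen's sequence} is defined by recursion. We take the $<_L$-least pair $\langle D_\delta,C_\delta\rangle$ such that $D_\delta\subseteq V_\delta$, $C_\delta$ is club in $\delta$, and $D_\delta\cap V_\gamma\neq D_\gamma$ for all $\gamma\in C_\delta$ of cofinality $\omega$. If there is no such pair, $D_\delta=\emptyset$. Let $KM_L$ be $KM$ together with the statements that every set is constructible and that Jensen's sequence is a diamond.

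\begin{fact}\label{fact:diamond}
\begin{enumerate}
\item Every countable model of $KM$ has a countable expansion that satisfies $KM$ and has a diamond.
\item In a model of $ZFC^-+V=L$ in which $\kappa$ is inaccessible, $L_\kappa$ with all its subsets satisfies $KM_L$. Moreover, $KM_L$ is consistent if $KM$ is.
\end{enumerate}
\end{fact}

Both parts are standard. For (1), force with set-length initial segments of the sequence. This forcing is closed under descending set-length sequences, so it adds no sets and preserves $KM$ \citep{Antos}. Given names for $K$ and $C$, build an $\omega$-sequence of conditions, each deciding $K$ up to the length of its predecessor and putting a larger ordinal into $C$. At the supremum $\delta$, let $D_\delta$ be the value decided for $K\cap V_\delta$.

The first claim in (2) is the condensation argument of \citet{Jensen}. Put the least counterexample $\langle K,C\rangle$ into an elementary submodel of a level of $L$ that meets $V_\kappa$ in some $V_\delta$ with $cf(\delta)=\omega$, and collapse. The second claim follows by passing to $L$, since $KM$ is equiconsistent with $ZFC^-$ plus the existence of an inaccessible cardinal \citep{MM,Williams}. Here $ZFC^-$ is $ZFC$ without Powerset and with Collection.

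For the rest of this section, we work in a countable model $\A$ of $KM$ with a fixed diamond and a fixed global well-ordering.

\subsection{Pieces, names and marks}

A \emph{piece} $q$ consists of a successor ordinal $\hgt(q)$, a finite set $\dom(q)\subseteq\omega$ of \emph{coordinates}, and a set $q(n)\subseteq\hgt(q)$ for each coordinate $n$. We write $q\leq r$ if $\dom(q)\supseteq\dom(r)$, $\hgt(q)\geq\hgt(r)$ and $q(n)\cap\hgt(r)=r(n)$ for all $n\in\dom(r)$. To \emph{pad} a piece is to raise its height without adding any ordinals to it. We write $q\restriction J$ for the restriction of $q$ to the coordinates in $J$.

A \emph{name} is a class $N$ of pairs $\langle r,a\rangle$, with $r$ a piece, such that the union of the domains of these pieces is finite. This union is the \emph{support} of $N$. Given a filter $G$ of pieces, the value of $N$ is
\[
N^G=\{a\mid \langle r,a\rangle\in N\text{ and }q\leq r\text{ for some }q\in G\text{ and some }r\}.
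\]
Every class of $\A$ has a name with empty support. We write $g_n$ for $\bigcup\{q(n)\mid q\in G,\ n\in\dom(q)\}$. It is the value of the canonical name $\dot g_n=\{\langle r,\alpha\rangle\mid\dom(r)=\{n\}\wedge\alpha\in r(n)\}$.

Since we only ever add classes, we can use the simple form of forcing in which sets stand for themselves. A condition forces $a\in N$ if, densely below it, there are conditions lying below some $r$ with $\langle r,a\rangle\in N$. Connectives and quantifiers receive the usual clauses. The forcing relation for each formula is then definable, and the truth lemma holds by the usual induction.

Next we define the guessing function. A \emph{step} is a tuple $\langle q,\gamma,a,x,y\rangle$ where $q$ is a piece, $\gamma<\hgt(q)$ and $x,y\subseteq\gamma$. A \emph{run to $\delta$} is an $\omega$-sequence of steps $\langle q_k,\gamma_k,a,x_k,y_k\rangle\in D_\delta$, all with the same $a$, such that:
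\begin{itemize}
\item the $\gamma_k$ are strictly increasing with supremum $\delta$; and
\item $q_{k+1}\leq q_k$, $x_{k+1}\cap\gamma_k=x_k$ and $y_{k+1}\cap\gamma_k=y_k$ for all $k$.
\end{itemize}
If there is a run to $\delta$, take the least one and let $F(\delta)=\langle a,\bigcup_kx_k,\bigcup_ky_k\rangle$. Otherwise let $F(\delta)=\emptyset$. In particular, $F$ is $\emptyset$ at successor ordinals. In a model of $KM_L$, we use Jensen's sequence and $<_L$, so $F$ is definable from the sets alone and without parameters.

\begin{defn}
Let $a$ be a set and let $X$ and $Y$ be classes of ordinals. A club class $C$ \emph{marks} $\langle a,X,Y\rangle$ if $F(\gamma)\neq\langle a,X\cap\gamma,Y\cap\gamma\rangle$ for all $\gamma\in C$.
\end{defn}

A \emph{pattern} $\pi$ is a finite set $\dom(\pi)$ of coordinates, divided into \emph{tags} and \emph{witnesses}, in which each witness is assigned a \emph{claim} $\langle a,s,t\rangle$. Here $a$ is a set and $s,t$ are tags of $\pi$. The forcing $\Q_\pi$ consists of the pieces $q$ with domain $\dom(\pi)$ such that, for each witness $w$ with claim $\langle a,s,t\rangle$, the set $q(w)$ is closed and
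\[
F(\gamma)\neq\langle a,q(s)\cap\gamma,q(t)\cap\gamma\rangle\quad\text{for all }\gamma\in q(w).
\]
Thus the tags are generic classes of ordinals, and each witness is a club marking its claim. Padding a condition gives a condition.

Suppose we have a descending sequence in $\Q_\pi$ whose heights are cofinal in a limit ordinal $\delta$. Its \emph{limit} is the piece $q$ of height $\delta+1$ obtained by taking unions and then adding $\delta$ to every witness. Note that
\begin{equation}\label{eq:limit}
q\in\Q_\pi\ \Leftrightarrow\ F(\delta)\neq\langle a,q(s),q(t)\rangle\text{ for every claim }\langle a,s,t\rangle\text{ of }\pi.
\end{equation}

\subsection{The marking lemmas}

Although $\Q_\pi$ is not closed, $F$ makes only one guess at each ordinal. So it cannot block many attempts at once.

\begin{lem}\label{lem:dist}
If $\mu$ is an infinite cardinal and $\langle E_\xi\mid\xi<\mu\rangle$ is a class sequence of dense open subclasses of $\Q_\pi$, then $\bigcap_{\xi<\mu}E_\xi$ is dense.
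\end{lem}

\begin{proof}
Fix $p\in\Q_\pi$, and let $f(q,\xi)$ be the least extension of $q$ in $E_\xi$. Choose a continuous increasing sequence $\langle\delta_\xi\mid\xi\leq\mu\rangle$ such that $\delta_0=\hgt(p)+\mu^+$, and such that $\delta_{\xi+1}$ exceeds the height of $f(q,\xi)$ for every $q\in\Q_\pi$ of height $\delta_\xi+1$.

For each $\eta<\mu^+$, we attempt to build a descending sequence $\langle p^\eta_\xi\mid\xi\leq\mu\rangle$ with $\hgt(p^\eta_\xi)=\delta_\xi+1$. To obtain $p^\eta_0$, pad $p$ and add the ordinal $\hgt(p)+\eta$ to every tag. To obtain $p^\eta_{\xi+1}$, pad $f(p^\eta_\xi,\xi)$. At a limit $\xi$, take the limit if it is a condition; otherwise the attempt fails at $\xi$.

If attempt $\eta$ fails at $\xi$, then by \eqref{eq:limit} the second component of $F(\delta_\xi)$ is the value of a tag in that attempt. So it meets the interval $[\hgt(p),\delta_0)$ in exactly $\{\hgt(p)+\eta\}$. Hence at most one attempt fails at each $\xi$, and at most $\mu$ attempts fail altogether. For any other $\eta$, the condition $p^\eta_\mu$ extends $p$ and lies in every $E_\xi$.
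\end{proof}

\begin{lem}\label{lem:mark}
Let $G\subseteq\Q_\pi$ be a filter meeting every dense class of $\A$. Let $X$, $Y$ and $C$ be values of names whose supports are included in $\dom(\pi)$.
\begin{enumerate}
\item For every set $b$, the intersection $X\cap b$ is a set of $\A$. If $X$ is a function, then so is the image of $b$ under $X$.
\item If $w$ is a witness with claim $\langle a,s,t\rangle$, then $g_w$ is a club marking $\langle a,g_s,g_t\rangle$.
\item If $C$ is a club marking $\langle a,X,Y\rangle$, then $X=g_s$ and $Y=g_t$ for some claim $\langle a,s,t\rangle$ of $\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:dist}, a single condition in $G$ decides, for every $a\in b$, whether $a\in X$. Similarly, when $X$ is a function, a single condition decides for every $a\in b$ whether $X(a)$ is defined and what it is. Now apply Separation and Replacement in $\A$.

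(2) We can always add a large successor ordinal to a witness, so $g_w$ is unbounded. The rest is built into the definition of $\Q_\pi$.

(3) Suppose not. Fix $p\in G$ forcing that $\dot C$ is a club marking $\langle a,\dot X,\dot Y\rangle$, and that this triple differs from $\langle a',\dot g_s,\dot g_t\rangle$ for every claim $\langle a',s,t\rangle$ of $\pi$. Let $K$ be the class of steps $\langle q,\gamma,a,x,y\rangle$, with this $a$, such that $q\in\Q_\pi$ extends $p$ and:
\begin{itemize}
\item $q$ forces that $\gamma\in\dot C$, $\dot X\cap\gamma=x$ and $\dot Y\cap\gamma=y$; and
\item $\langle a,x,y\rangle\neq\langle a',q(s)\cap\gamma,q(t)\cap\gamma\rangle$ for every claim $\langle a',s,t\rangle$ of $\pi$.
\end{itemize}

For every $q\leq p$ and every ordinal $\beta$, there is a step in $K$ whose piece extends $q$ and whose ordinal exceeds $\beta$. To see this, take a generic containing $q$. By (1), the finitely many differences that $p$ promises all appear below a single ordinal. Choose $\gamma$ in the value of $\dot C$ above that ordinal and above $\beta$. By (1) again, the values of $\dot X\cap\gamma$ and $\dot Y\cap\gamma$ are sets of $\A$. Some extension of $q$ of height greater than $\gamma$ forces all this.

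It follows that there is a club of $\delta$ such that $p\in V_\delta$ and, whenever $q\leq p$ and $\beta$ are in $V_\delta$, such a step can be found in $V_\delta$. Use the diamond to pick such a $\delta$ with cofinality $\omega$ and $D_\delta=K\cap V_\delta$. Then there is a run to $\delta$. Let $\langle q_k,\gamma_k,a,x_k,y_k\rangle_{k\in\omega}$ be the least one, which is the one that defines $F(\delta)$. Its steps are in $K$, so the $q_k$ are conditions below $p$, and their heights are cofinal in $\delta$. Let $q$ be their limit.

By the second clause in the definition of $K$, the triple $F(\delta)$ differs from $\langle a',q(s),q(t)\rangle$ for every claim $\langle a',s,t\rangle$, and it does so already below $\gamma_0$. So $q\in\Q_\pi$ by \eqref{eq:limit}. But $q$ forces that $\delta\in\dot C$ and that $\langle a,\dot X\cap\delta,\dot Y\cap\delta\rangle=F(\delta)$. This contradicts our choice of $p$.
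\end{proof}

\section{When models of $KM$ are bi-interpretable}\label{sec:main}

We now have what we need for the main result.

\begin{thm}\label{thm:main}
For countable models $\A_0$ and $\A_1$ of $KM$, the following are equivalent:
\begin{enumerate}
\item $\A_0$ and $\A_1$ agree at finite orders; and
\item $\A_0$ and $\A_1$ have bi-interpretable expansions that satisfy $KM$.
\end{enumerate}
If both models satisfy $KM_L$, then the bi-interpretation in (2) needs no parameters.
\end{thm}

Lemma \ref{lem:agree} shows that (2) implies (1). So assume (1) and form the structure $\J$ of Section \ref{sec:messages}. By Fact \ref{fact:diamond}(1), we may assume that each $\A_i$ has a diamond; for models of $KM_L$ this step is unnecessary. We then have a function $F_i$, along with pieces, names and patterns, on each \emph{side} $i\in\{0,1\}$. We use $e$ to identify the two copies of $V_\omega$, but we keep the coordinates of the two sides distinct.

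The idea is to give every object on each side many tags on the other side, and to mark the facts about those objects. Each class that we add will depend on only finitely many coordinates.\footnote{Representing outside objects by interchangeable generics is the idea behind the embedding theorem of \citet{JS}. Models of $KM$ in which class choice fails are studied in \citep{GHJ}, and generic classes are used to build bi-interpretations between fragments of $KM$ in \citep{FreireWilliams}.}

\subsection{The forcing}

A \emph{configuration} $\sigma$ consists of a pattern $\pi_i$ on each side, together with a \emph{label} $\ell(t)$ for each tag $t$. The label of a tag on side $i$ is either a set of $\A_{1-i}$, or a name of $\A_{1-i}$ whose support is included in $\dom(\pi_{1-i})$. The label tells us which object of the other side the tag stands for.

A condition of $\PP$ is a triple $p=\langle\sigma,p_0,p_1\rangle$, where $p_i\in\Q_{\pi_i}$ and every claim of $\pi_i$ is \emph{licensed}. This means that the claim has one of the following four forms.
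\begin{enumerate}
\item[(L1)] It is $\langle0,t,t\rangle$, where $\ell(t)$ is a set.
\item[(L2)] It is $\langle1,t,t\rangle$, where $\ell(t)$ is a name.
\item[(L3)] It is $\langle2,s,t\rangle$, where $\ell(s)$ is a set $b$. Moreover, either $\ell(t)$ is a set with $b\in\ell(t)$, or $\ell(t)$ is a name with $\langle r,b\rangle\in\ell(t)$ for some $r\geq p_{1-i}$.
\item[(L4)] It is $\langle\langle3,a\rangle,t,t\rangle$, where $\ell(t)$ is the canonical name $\dot g_s$ for a tag $s$ on side $1-i$ whose label is the set $a$ of $\A_i$.
\end{enumerate}
The first three will give the interpretations, and the fourth will make their composites definable. We let $q\leq p$ if $q_i\leq p_i$ on each side, and every coordinate of $p$ keeps its role, and its label or claim, in $q$.

A condition is coded by one class from each side, since the finitely many objects it takes from $\A_i$ can be listed in a single class of $\A_i$. The clauses above only compare objects on the same side, or numbers. So $\PP$ and its ordering are definable in $\J$ from $F_0$ and $F_1$.

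Note that a licensed claim stays licensed when the condition is extended. Thus we can always extend a condition by strengthening $p_i$ within $\Q_{\pi_i}$. We can also add finitely many new tags with legitimate labels, or a new witness for a licensed claim, giving the new coordinates the value $\emptyset$.

Since $\J$ is countable, we may fix a filter $G\subseteq\PP$ that meets every dense set definable in $\J$. Let $G_i$ be the set of pieces $r$ of $\A_i$ such that $p_i\leq r$ for some $p\in G$. Let $\M_i$ have the sets of $\A_i$, and let its classes be the values $N^{G_i}$ of the names of $\A_i$. This is an expansion of $\A_i$. By density, any finite set of coordinates is included in the configuration of some member of $G$.

\begin{lem}\label{lem:project}
If $p\in G$ has the pattern $\pi$ on side $i$, then $G_i\cap\Q_\pi$ is a filter meeting every dense class of $\A_i$. It gives the same values as $G_i$ to the names supported in $\dom(\pi)$.
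\end{lem}

\begin{proof}
If $q\leq p$, then $q_i\restriction\dom(\pi)\in\Q_\pi$. The restrictions of this kind with $q\in G$ generate $G_i\cap\Q_\pi$, which gives the filter property and the claim about values. Now let $E\subseteq\Q_\pi$ be dense and let $q\leq p$. Extend $q_i\restriction\dom(\pi)$ to some $r\in E$. Replace $q_i$ by the piece that agrees with $r$ on $\dom(\pi)$ and pads the other coordinates of $q_i$. No ordinal has been added to a witness outside $\dom(\pi)$, so the result is a condition of $\PP$ below $q$. Genericity does the rest.
\end{proof}

\subsection{Both expansions satisfy $KM$}

Lemmas \ref{lem:project} and \ref{lem:mark}(1) give us Separation and Replacement in $\M_i$, and the global well-ordering is inherited from $\A_i$. The real issue is Comprehension.

We define the $\PP$-forcing relation for formulae about $\M_i$ as in Section \ref{sec:marking}. Class quantifiers range over the names of $\A_i$, and equality of classes is defined by coextension. For each formula this relation is definable in $\J$, and the truth lemma holds for $G$. Our first step is to show that the irrelevant coordinates can be discarded.

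\begin{lem}\label{lem:symmetry}
Suppose that $p$ has configuration $\sigma$ and that the names in $\varphi$ are supported in $\sigma$. If $q\leq p$ forces $\varphi$, then so does the condition $q\restriction\sigma$ obtained by dropping the coordinates outside $\sigma$.
\end{lem}

\begin{proof}
The claims of $\sigma$ are licensed by $p$, so $q\restriction\sigma$ is indeed a condition. Suppose that some $q'\leq q\restriction\sigma$ forces $\neg\varphi$.

A pair $\theta$ of finite permutations of the coordinates, one for each side, acts on pieces and hence on names. It acts on a configuration by renumbering its coordinates, the tags mentioned in its claims, and the names used as its labels. Sets used as labels, and the first components of claims, are left alone. This action is an automorphism of $\PP$, and by induction on formulae it preserves the forcing relation.

Choose $\theta$ to fix the coordinates of $\sigma$ and to move the other coordinates of $q$ to ones not used by $q'$. Then $\theta$ fixes the labels of $\sigma$ and the names in $\varphi$, so $\theta q$ forces $\varphi$. The configurations of $\theta q$ and $q'$ overlap in exactly $\sigma$, so their union is a configuration. On each side, use the piece of $q'$, and pad the remaining coordinates of $\theta q$ to its height. The requirements on witnesses and the licenses are preserved, so we obtain a common extension of $\theta q$ and $q'$. This is a contradiction.
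\end{proof}

So a definable class of $\M_0$ depends on only finitely many generics. But some of these live on the other side, and they are not available for use in a name of $\A_0$. This is where the message lemma does its work.

\begin{lem}\label{lem:comp}
$\M_0$ and $\M_1$ satisfy Comprehension.
\end{lem}

\begin{proof}
By symmetry, we need only consider $\M_0$. Let $\varphi(a)$ be a formula with parameters, and fix names for its class parameters. Choose $p\in G$ whose configuration $\sigma$ includes their supports. Let $J_0$ and $J_1$ be the coordinates of $\sigma$ on the two sides. Consider the relation
\[
R(r_0,a;r_1)\ \Leftrightarrow\ \langle\sigma,r_0,r_1\rangle\text{ is a condition that forces }\varphi(a).
\]
If $\langle\sigma,r_0,r_1\rangle$ is a condition with $r_0\in G_0$ and $r_1\in G_1$, then it belongs to $G$. So the truth lemma and Lemma \ref{lem:symmetry} give
\begin{equation}\label{eq:truth}
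\M_0\models\varphi(a)\ \Leftrightarrow\ \exists r_0\in G_0\ \exists r_1\in G_1\ R(r_0,a;r_1).
\end{equation}

The relation $R$ is definable in $\J$. Apply Lemma \ref{lem:message}, and suppress the fixed parameters on each side. We obtain a standard $n$, a function $\tau$ into $V_{\omega+n}$ that is definable in $\A_1$, and a formula $\psi$ such that
\[
R(r_0,a;r_1)\ \Leftrightarrow\ \A_0\models\psi\bigl(r_0,a,e^{-1}(\tau(r_1))\bigr).
\]
Now collect all the messages sent by the generic on side $1$:
\[
B=\{\tau(r_1)\mid r_1\in G_1\wedge\dom(r_1)=J_1\}.
\]
This is the value of the name $\{\langle r,\tau(r)\rangle\mid\dom(r)=J_1\}$, which exists by Comprehension in $\A_1$. As $B\subseteq V_{\omega+n}$, Separation in $\M_1$ tells us that $B$ is a set. Thus $B\in V_{\omega+n+1}^{\A_1}$, and so $e^{-1}(B)$ is a set of $\A_0$. By Comprehension in $\A_0$, we may form the name
\[
N=\{\langle r_0,a\rangle\mid\dom(r_0)=J_0\wedge\exists u\in e^{-1}(B)\ \psi(r_0,a,u)\}.
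\]
By \eqref{eq:truth}, $N^{G_0}=\{a\mid\M_0\models\varphi(a)\}$.
\end{proof}

\subsection{Each expansion describes the other}

Let $Mark(a,X,Y)$ be the formula saying that some club class marks $\langle a,X,Y\rangle$. In $\M_i$, its only parameter is $F_i$. Any three classes of $\M_i$ have names supported in a single configuration from $G$. So Lemmas \ref{lem:project} and \ref{lem:mark} show that $Mark(a,X,Y)$ holds in $\M_i$ exactly when $X=g_s$ and $Y=g_t$ for some claim $\langle a,s,t\rangle$ occurring on side $i$ of a member of $G$. By density, these claims are exactly those licensed by some member of $G$. Density also shows that distinct tags $s$ and $t$ have $g_s\neq g_t$.

For a tag $t$ on side $i$, define
\[
v_i(g_t)=\begin{cases}\ell(t)&\text{if }\ell(t)\text{ is a set,}\\ \ell(t)^{G_{1-i}}&\text{if }\ell(t)\text{ is a name.}\end{cases}
\]
Every set and every name of $\A_{1-i}$ is the label of some tag, again by density. So $v_i$ maps onto the sets and classes of $\M_{1-i}$.

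\begin{lem}\label{lem:biint}
The maps $v_0$ and $v_1$ form a bi-interpretation between $\M_0$ and $\M_1$. No parameters are needed if $F_0$ and $F_1$ are definable without them.
\end{lem}

\begin{proof}
Work in $\M_i$. By (L1), $Mark(0,X,X)$ holds exactly when $X\in\dom(v_i)$ and $v_i(X)$ is of the set sort. By (L2), $Mark(1,X,X)$ does the same job for the class sort. By (L3), $Mark(2,X,Y)$ holds exactly when $X,Y\in\dom(v_i)$, $v_i(X)$ is a set, and $v_i(X)\in v_i(Y)$. By Extensionality in $\M_{1-i}$, we have $v_i(X)=v_i(Y)$ exactly when $X$ and $Y$ represent objects of the same sort and have the same predecessors under $Mark(2,\cdot,\cdot)$. So $v_i$ is an interpretation.

Let $c=v_{1-i}\circ v_i$. We must define $c$ in $\M_i$. For a set $a$, we claim that
\[
c(X)=a\ \Leftrightarrow\ \exists X'\ \bigl(v_i(X')=v_i(X)\wedge Mark(\langle3,a\rangle,X',X')\bigr).
\]
If the right side holds, then by (L4) we have $v_i(X')=g_s$ for a tag $s$ with label $a$. So $c(X)=a$. Conversely, if $c(X)=a$, then $v_i(X)=g_s$ for such a tag $s$. By density, some tag $t$ has the label $\dot g_s$. The claim $\langle\langle3,a\rangle,t,t\rangle$ is then licensed, and $X'=g_t$ is as required.

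For a class $Z$, we have $c(X)=Z$ exactly when $\M_{1-i}\models Mark(1,v_i(X),v_i(X))$ and, for every set $a$,
\[
a\in Z\ \Leftrightarrow\ \exists X'\ \bigl(c(X')=a\ \wedge\ \M_{1-i}\models Mark(2,v_i(X'),v_i(X))\bigr).
\]
The statements about $\M_{1-i}$ can be expressed in $\M_i$ through the interpretation $v_i$. So $c$ is definable in $\M_i$ from $F_i$ and a tag representing $F_{1-i}$. If both functions are definable without parameters, then neither parameter is needed.
\end{proof}

In a model of $KM_L$, the function $F_i$ is defined without parameters by a formula that only quantifies over sets. That definition is unaffected by adding classes. This completes the proof of Theorem \ref{thm:main}.

\subsection{Consequences}

\begin{thm}\label{thm:nottight}
If $KM$ is consistent, then it is not tight, and so it is not solid. Indeed, two bi-interpretable complete extensions of $KM+V=L$ disagree on a sentence about sets.
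\end{thm}

\begin{proof}
By Fact \ref{fact:diamond}(2), $KM_L$ is consistent. By Lemma \ref{lem:pairs}, it has two countable models that agree at finite orders but disagree on a sentence $\varphi$ about sets. Theorem \ref{thm:main} gives expansions that are bi-interpretable without parameters. Their complete theories are bi-interpretable, and they still disagree on $\varphi$.
\end{proof}

The phenomenon does not depend on nonstandard models or on self-referential sentences.

\begin{cor}\label{cor:transitive}
Suppose that $L_\theta$ is a countable model of $ZFC$ whose first two inaccessible cardinals are $\kappa<\lambda$. Then there are models of $KM$ with sets $L_\kappa$ and $L_\lambda$, respectively, that are bi-interpretable without parameters. The second has an inaccessible cardinal and the first does not.
\end{cor}

\begin{proof}
Equip $L_\kappa$ and $L_\lambda$ with their subsets from $L_\theta$. They satisfy $KM_L$ by Fact \ref{fact:diamond}(2), and they have the same $V_{\omega+\omega}$. Apply Theorem \ref{thm:main}.
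\end{proof}

If we allow parameters, we can say precisely which sentences survive.

\begin{cor}\label{cor:invariant}
A sentence about sets has the same truth value in every pair of bi-interpretable models of $KM$ if and only if it is provably equivalent in $KM$ to a finite order sentence.
\end{cor}

\begin{proof}
One direction is Lemma \ref{lem:agree}. The other follows from Lemma \ref{lem:pairs}(1) and Theorem \ref{thm:main}.
\end{proof}

So $CH$ survives. Assuming that $KM$ is consistent, $GCH$ does not, by the forcing argument after Corollary \ref{cor:two}. Nor does any large cardinal axiom that is consistent with $KM$ and implies that there is an inaccessible. Given a model of such an axiom with least inaccessible $\kappa$, its $\langle V_\kappa,V_{\kappa+1}\rangle$ is a model of $KM$ that agrees with it at finite orders and has no inaccessibles.

Finally, \citet[Proposition 50]{EL24} show that internal categoricity implies tightness for sequential theories that eliminate imaginaries. Proposition \ref{prop:same} and Theorem \ref{thm:nottight} show that the last hypothesis cannot be dropped, and that $KM$ is a counterexample.

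\section{Discussion}\label{sec:discussion}

Putting these results beside those of \citet{Meadows} produces an odd ranking. The generic multiverse, which was built for pluralists, is solid. Second order $ZFC$, the traditional refuge of their opponents, is not even tight. Our results suggest an explanation that has little to do with either philosophy. Every set in a model of $MV$ is countable, and so is coded in $V_{\omega+1}$. Its set domain lies well within the region where agreement is unavoidable. The sets of $KM$ do not.

What does this mean for the argument from internal categoricity to the determinacy of $CH$? Nothing here produces a disagreement about $CH$, and Lemma \ref{lem:agree} shows that nothing of this kind could. But the argument is usually offered as showing that the concept of set determines a single hierarchy, with $CH$ as one consequence among many. Theorem \ref{thm:two} shows that, without some further assumption linking the two universes, it reaches $CH$ only because $CH$ has low order. It does not reach $GCH$. Meadows observes that internal categoricity is sensitive to the choice of axioms, and suggests that we might ask instead whether a theory has \emph{some} categorical axiomatization. Once the domains are separated, the answer for $ZFC$ is no.

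One might object that set theorists with separate domains are simply too poorly acquainted. Surely the trouble would vanish if each could describe the other's universe. Theorem \ref{thm:main} answers this objection. The inhabitants of $\M_0$ and $\M_1$ each have a complete description of the other's sets and classes. Each can verify that the two translations undo one another, and each has Comprehension for everything that either of them can say. They can still disagree about whether there is an inaccessible cardinal.

A better objection is that they are missing something: the ability to gather infinitely many pairs, each consisting of one of my sets and one of yours, into a single object. The successful categoricity arguments all supply this. V\"a\"an\"anen's argument gets it from a common domain, Enayat's repaired argument from class choice, and the second order arguments from Comprehension for relations between the two domains \citep{BW}. One may well think that such an assumption is true. Our results show that it is a real assumption, and they measure what depends on it: agreement about every sentence that lacks a finite order equivalent.

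Some questions remain. Theorem \ref{thm:main} uses the functions $F_i$ as parameters, and we only removed them for models of $KM_L$. I do not know whether they can always be removed. It would also be good to know whether class choice for countable families restores tightness, and whether the same failure occurs in the higher order versions of $KM$.

\subsection*{Conclusion}

We have shown that $KM$, if consistent, is not tight. Its countable models can be expanded to bi-interpretable ones exactly when they agree on every standard level $V_{\omega+n}$. We have also shown that the same levels mark the limit of internal categoricity for every axiomatization of $ZFC$, when a common domain is not assumed. In both settings, the sentences about sets on which agreement is guaranteed are just those equivalent to statements of finite order arithmetic.

\begin{thebibliography}{99}

\bibitem[Antos(2018)]{Antos}
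Carolin Antos. Class forcing in class theory. In \emph{The Hyperuniverse Project and Maximality}, pages 1--16. Birkh\"auser, 2018.

\bibitem[Barwise and Schlipf(1976)]{BS}
Jon Barwise and John Schlipf. An introduction to recursively saturated and resplendent models. \emph{Journal of Symbolic Logic}, 41:531--536, 1976.

\bibitem[Button and Walsh(2018)]{BW}
Tim Button and Sean Walsh. \emph{Philosophy and Model Theory}. Oxford University Press, 2018.

\bibitem[Enayat(2016)]{Enayat16}
Ali Enayat. Variations on a Visserian theme. In \emph{Liber Amicorum Alberti: a tribute to Albert Visser}, pages 99--110. College Publications, 2016.

\bibitem[Enayat(2026)]{Enayat26}
Ali Enayat. Corrigendum \& addendum to: Variations on a Visserian theme. arXiv:2602.15081, 2026.

\bibitem[Enayat and \L{}e\l{}yk(2024)]{EL24}
Ali Enayat and Mateusz \L{}e\l{}yk. Categoricity-like properties in the first order realm. \emph{Journal for the Philosophy of Mathematics}, 1:63--98, 2024.

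\bibitem[Enayat and \L{}e\l{}yk(2026)]{EL26}
Ali Enayat and Mateusz \L{}e\l{}yk. Corrigendum \& addendum to: Categoricity-like properties in the first order realm. arXiv:2603.06711, 2026.

\bibitem[Feferman and Vaught(1959)]{FV}
Solomon Feferman and Robert Vaught. The first order properties of products of algebraic systems. \emph{Fundamenta Mathematicae}, 47:57--103, 1959.

\bibitem[Freire and Hamkins(2021)]{FreireHamkins}
Alfredo Roque Freire and Joel David Hamkins. Bi-interpretation in weak set theories. \emph{Journal of Symbolic Logic}, 86:609--634, 2021.

\bibitem[Freire and Williams(2025)]{FreireWilliams}
Alfredo Roque Freire and Kameryn J. Williams. Non-tightness in class theory and second-order arithmetic. \emph{Journal of Symbolic Logic}, 90, 2025.

\bibitem[Friedman et~al.(2014)]{FHK}
Sy-David Friedman, Tapani Hyttinen, and Vadim Kulikov. Generalized descriptive set theory and classification theory. \emph{Memoirs of the American Mathematical Society}, 230(1081), 2014.

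\bibitem[Gitman et~al.(2026)]{GHJ}
Victoria Gitman, Joel David Hamkins, and Thomas A. Johnstone. Class choice and the surprising weakness of Kelley-Morse set theory. arXiv:2601.23165, 2026.

\bibitem[Glazer and Meadows(2026)]{GlazerMeadows}
Elliot Glazer and Toby Meadows. Loose inductive set theories. arXiv:2610.41862, 2026.

\bibitem[Gruza et~al.(2025)]{GKL}
Piotr Gruza, Leszek Aleksander Ko\l{}odziejczyk, and Mateusz \L{}e\l{}yk. Tightness and solidity in fragments of Peano Arithmetic. arXiv:2512.09120, 2025.

\bibitem[Gruza and \L{}e\l{}yk(2025)]{GL}
Piotr Gruza and Mateusz \L{}e\l{}yk. Definiteness properties of first-order schemes. arXiv:2511.21954, 2025.

\bibitem[Jech and Sochor(1966)]{JS}
Thomas Jech and Anton\'in Sochor. Applications of the $\Theta$-model. \emph{Bulletin de l'Acad\'emie Polonaise des Sciences}, 14:351--355, 1966.

\bibitem[Jensen(1972)]{Jensen}
Ronald Jensen. The fine structure of the constructible hierarchy. \emph{Annals of Mathematical Logic}, 4:229--308, 1972.

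\bibitem[Marek and Mostowski(1975)]{MM}
Wiktor Marek and Andrzej Mostowski. On extendability of models of ZF set theory to the models of Kelley-Morse theory of classes. In \emph{ISILC Logic Conference}, Lecture Notes in Mathematics 499, pages 460--542. Springer, 1975.

\bibitem[Meadows(2025)]{Meadows}
Toby Meadows. Internal categoricity and the generic multiverse. arXiv:2508.21202, 2025.

\bibitem[Steel(2014)]{Steel}
John R. Steel. G\"odel's program. In \emph{Interpreting G\"odel: Critical Essays}. Cambridge University Press, 2014.

\bibitem[V\"a\"an\"anen(2019)]{Vaananen}
Jouko V\"a\"an\"anen. An extension of a theorem of Zermelo. \emph{Bulletin of Symbolic Logic}, 25:208--212, 2019.

\bibitem[Visser(2006)]{Visser}
Albert Visser. Categories of theories and interpretations. In \emph{Logic in Tehran}, Lecture Notes in Logic 26, pages 284--341. Association for Symbolic Logic, 2006.

\bibitem[Williams(2018)]{Williams}
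Kameryn J. Williams. \emph{The Structure of Models of Second-order Set Theories}. PhD thesis, City University of New York, 2018.

\bibitem[Zermelo(1930)]{Zermelo}
Ernst Zermelo. \"Uber Grenzzahlen und Mengenbereiche. \emph{Fundamenta Mathematicae}, 16:29--47, 1930.

\end{thebibliography}

\end{document}
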